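# Local and Nonlocal Symmetries of Fourth-order Noise-reduction Partial Differential Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the local and nonlocal symmetries, of every order, of the equations $u_t=G(\Delta u)\,\Delta F(\Delta u)$ in $n\ge2$ space dimensions, with $GF'$ nonconstant. This class contains all nonlinear You–Kaveh models of noise reduction. The nonlocal variables may be defined by any spatial system in Kovalevskaya form, so that iterated inverse Laplacians and Lax-type eigenfunctions are allowed. Up to equivalence, exactly one equation in each dimension has a genuinely nonlocal symmetry. In the plane it is the model with Lagrangian $|\Delta u|^{2/3}$. The proof rests on a rigidity theorem for isotropic quasilinear evolution equations of any even order. We also find all local conservation laws and give static and nonstatic solutions.

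## 1. Introduction

Second-order diffusion filters, such as that of Rudin, Osher and Fatemi [1], tend to turn smooth parts of an image into steps. To avoid this, You and Kaveh [2] used the gradient flow of $\int f(\Delta u)\,dx$,
$$u_t=-\Delta f'(w),\qquad w=\Delta u. \tag{1}$$

Paliathanasis and Leach [3] studied the case $f=\sqrt w$ in the plane. They found six Lie point symmetries, together with the addition of harmonic functions. They observed that three static reductions lead to linearisable second-order equations, gave particular nonstatic solutions, and left the conservation laws for later work.

Three different equations are involved in that problem. For $w>0$ they are
$$\text{(a) } u_t=\tfrac12w^{7/2}\Delta w^{-2},\qquad \text{(b) } u_t=4w^{2}\Delta w^{-1/2},\qquad \text{(c) } u_t=-\tfrac12\Delta w^{-1/2}. \tag{2}$$
Equation (2a) is the one displayed in [3]. The reductions there have an extra factor $2$ in the leading term, as in (2b). Equation (2c) is (1) with $f=\sqrt w$. We treat all three, and every nonlinear equation (1), within the class
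$$u_t=M:=G(w)\,\Delta F(w)=A(w)\Delta w+B(w)|\nabla w|^2,\qquad x\in\mathbb R^n,\quad n\ge2, \tag{3}$$
where $A=GF'$ is not constant and $B=GF''$.

Lie's algorithm finds only point symmetries. Our main result, Theorem 2, lists the symmetries of (3) that depend on derivatives of any order and on any finite number of nonlocal variables of the kind described in Section 2. It follows from Theorem 1, which also applies to nonlinear diffusion, thin-film and higher-order noise-reduction equations.

Quasilocal symmetries of diffusion equations were introduced by Akhatov, Gazizov and Ibragimov [4]. For fourth-order equations in one space variable they were studied by Huang, Qu and Zhdanov [5]. Those works obtain nonlocal symmetries from Lie symmetries of related equations, whereas here the form of the symmetry is not prescribed.

We use the coverings of Krasil'shchik and Vinogradov [6] and the formal operators of the symmetry approach to integrability [7], which Mikhailov and Yamilov [8] extended to nonlocal expressions in $2+1$ dimensions. The restriction to a hypersurface in Lemma 2 is in the spirit of the resonance argument of Zakharov and Schulman [9]. The conformal covariance of $\Delta$ and $\Delta^2$ is classical, and conformally invariant diffusion equations, including fourth-order ones, are discussed in [10]. What we add is the proof that these are the only sources of exceptional symmetry in (3), local or nonlocal.

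Section 2 contains the rigidity theorem and the classification. Conservation laws are found in Section 3 and solutions in Section 4. Section 5 summarises the results and their limits.

## 2. Local and nonlocal symmetries

All data are real analytic and all considerations are local. We begin with the more general equation
$$w_t=K:=A(w)\Delta^Nw+K_0,\qquad n\ge2,\quad N\ge1, \tag{4}$$
where $A$ is not constant and $K_0$ depends on $x$ and on the derivatives $w_I$ of order $|I|<2N$. After reversing time if necessary, we work near a point where $A>0$. The linearisation of $K$ is $L=\sum_IK_{w_I}D^I$.

We adjoin finitely or countably many nonlocal variables $q^a$, subject to
$$\partial_1^{m_a}q^a=U^a,\qquad \partial_tq^a=V^a,\qquad m_a\ge1. \tag{5}$$
Each $U^a$ and $V^a$ depends on finitely many of the coordinates $t$, $x$, $w_I$ and $q^b_I$ with $I_1<m_b$. We call (5) a *determined covering* if two conditions hold:

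1. The total derivatives $D_t,D_1,\dots,D_n$ commute.
2. Each $q^a$ lies in a finite set of variables whose functions $U$ involve no $q$ outside the set.

For example, for any function $g$ of earlier variables we may adjoin $\Delta^{-1}g$ through $\Delta q^{(j)}=D_t^jg$ and $q^{(j)}_t=q^{(j+1)}$, and repeat this step any finite number of times. The same holds for $D_1^{-1}g$. Compatible pairs with spatial part such as $\Delta\psi=w\psi$, or $\psi_{x_1}=\psi_{x_2x_2}+w\psi$, are also of this type.

Let $\mathcal A$ be the field of germs of meromorphic functions of finitely many coordinates. A *symmetry* is an element $S\in\mathcal A$ with
$$D_tS=LS. \tag{6}$$
These are the shadows of [6]. When no $q$ is present they are the generalised symmetries. The point field $\tau\partial_t+\xi\cdot\nabla+\eta\partial_w$ corresponds to $S=\eta-\tau K-\xi\cdot\nabla w$.

### 2.1 The variation of a nonlocal function

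Let $\mathcal P$ consist of the formal sums $\sum_{j\le r}\rho_j(\zeta)$, where $\rho_j\in\mathcal A(\zeta_1,\dots,\zeta_n)$ is homogeneous of degree $j$. The product is
$$R_1\circ R_2=\sum_I\frac1{I!}\,\partial_\zeta^IR_1\;D^IR_2 .$$
The *order* of a sum is the highest degree that occurs in it. Leading components multiply, so inverses can be constructed recursively and $\mathcal P$ is a skew field. It contains the differential operators, with $D_i$ represented by $\zeta_i$. The derivative $D_t$ acts on coefficients.

**Lemma 1.** *There is a unique map $\ell:\mathcal A\to\mathcal P$ that obeys the chain rule $\ell g=\sum_yg_y\,\ell y$, summed over the coordinates $y$, and satisfies*
$$\ell t=\ell x_i=0,\qquad \ell w=1,\qquad \ell(D_ig)=D_i\circ\ell g .$$
*Moreover,*
$$\ell(D_tg)=D_t(\ell g)+\ell g\circ L. \tag{7}$$

*Proof.* The conditions force $\ell w_I=D^I$ and $\ell q^a_I=D^I\circ Y^a$, where
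$$\sum_b\mathcal L_{ab}\circ Y^b=\sum_I\frac{\partial U^a}{\partial w_I}D^I,\qquad \mathcal L_{ab}=\delta_{ab}D_1^{m_a}-\sum_I\frac{\partial U^a}{\partial q^b_I}D^I. \tag{8}$$
Restrict to a finite set as in condition 2. The ring of differential operators over $\mathcal A$ is an Ore domain, and its skew field of fractions lies in $\mathcal P$.

If $\mathcal L$ were singular, clearing denominators would give a nonzero row $Z$ of differential operators with $Z\mathcal L=0$. Choose $b$ for which $Z_b$ has the largest degree $k$ in $D_1$. Then $(Z\mathcal L)_b$ equals $Z_b\circ D_1^{m_b}$ plus terms of degree less than $k+m_b$, so it is not zero. Hence (8) has exactly one solution.

Define $\ell$ by these formulas. By the chain rule, it suffices to check $\ell(D_ig)=D_i\circ\ell g$ on coordinates. This is immediate unless $i=1$ and $g=q^a_I$ with $I_1=m_a-1$. In that case it follows from (8) and the rule for $i\ge2$.

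Finally, let $\delta g$ be the difference of the two sides of (7). The map $\delta$ obeys the chain rule, satisfies $\delta(D_ig)=D_i\circ\delta g$, and vanishes on $t$, $x$ and $w$. Therefore $\sum_b\mathcal L_{ab}\circ\delta q^b=0$, and $\delta=0$. ∎

We call $c\in\mathcal A$ a *parameter* if $\ell c=0$. By Lemma 1, total derivatives of parameters are parameters. Also, $c$ is a parameter whenever $D_ic=0$ or $\Delta c=0$. Among local functions the parameters are just the functions of $t$ and $x$.

For $\rho\in\mathcal A(\zeta)$ put
$$\mathcal T\rho=2NA\,\zeta\cdot D\rho-A'|\zeta|^2\,\nabla w\cdot\partial_\zeta\rho .$$
If $R$ has order at most $j$, and $\rho$ is its component of degree $j$, then $[R,L]$ has order at most $j+2N-1$. Its component of that degree is
$$-|\zeta|^{2N-2}\,\mathcal T\rho. \tag{9}$$

**Lemma 2.** *Let $\mathcal T\rho=\phi\,|\zeta|^{2k}$ with $\phi\in\mathcal A$ and $k\ge1$ an integer. Then $\ell\phi$ has order at most one, and its component $\phi_1$ of degree one satisfies*
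$$|\zeta|^{2k}\phi_1(\theta)+A'|\zeta|^2\,\theta\cdot\partial_\zeta\rho(\zeta)=0\qquad\text{when }\zeta\cdot\theta=0. \tag{10}$$
*If $\rho\neq0$ is homogeneous of degree $j$ and $\mathcal T\rho=0$, then $j$ is even and $\rho=cA^{j/(2N)}|\zeta|^j$, with $D_ic=0$ for all $i$.*

*Proof.* Apply $\ell$ to the coefficients, and write $\theta$ for the new symbol variable. Let $d$ be the order of $\ell\rho$ in $\theta$, with $d=-\infty$ if $\ell\rho=0$. Then
$$2NA\,(\zeta\cdot\theta)\,\ell\rho-A'|\zeta|^2\,\theta\cdot\partial_\zeta\rho+O(d)+O(0)=|\zeta|^{2k}\,\ell\phi ,$$
where $O(j)$ denotes terms of order at most $j$ in $\theta$.

Let $e=\max(1,\operatorname{ord}\ell\phi)$. If $d\ge e$, nothing cancels the leading part of the first term. Hence $d<e$, and the $O$-terms do not contribute in degree $e$.

Every denominator is a polynomial in $\zeta$ times a polynomial in $\theta$. For $n\ge2$ the polynomial $\zeta\cdot\theta$ is irreducible and divides no such nonzero product. We may therefore restrict the equation of degree $e$ to $\zeta\cdot\theta=0$. If $e\ge2$, the leading component of $\ell\phi$ would vanish, which is impossible. So $e=1$, and the restriction is (10).

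When $\phi=0$, (10) says that $\rho$ is constant on spheres. Thus $\rho=g|\zeta|^j$ with $g\in\mathcal A$, and $j$ is even because $\rho$ is rational. The equation $\mathcal T\rho=0$ then reads $2NA\,D_ig=jA'w_i\,g$, which gives the stated form. ∎

### 2.2 Reduction to point symmetries

**Theorem 1.** *In any determined covering, every symmetry of (4) has the form*
$$S=(2N\sigma-D_t\tau)\frac{A}{A'}-\tau K-\xi\cdot\nabla w, \tag{11}$$
*where $\tau$ and $\xi^1,\dots,\xi^n$ are parameters with*
$$D_i\tau=0,\qquad D_i\xi^j+D_j\xi^i=2\sigma\delta_{ij}. \tag{12}$$
*These parameters satisfy the determining equations for the Lie point symmetries of (4), with total derivatives in place of partial ones.*

Thus, on each solution of the covering system, $S$ coincides with the characteristic of a Lie point symmetry wherever its coefficients are defined.

*Proof.* Consider more generally
$$D_tS-LS=\gamma K,\qquad D_i\gamma=0. \tag{13}$$
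Put $R=\ell S$. Applying $\ell$ and using (7), we obtain
$$D_tR+[R,L]=\sum_{I,J}K_{w_Iw_J}(D^IS)\,D^J+\gamma L. \tag{14}$$
The right side has order at most $2N$. Its component of degree $2N$ is $(A'S+\gamma A)|\zeta|^{2N}$.

*Step 1: the order $r$ of $R$ satisfies $r\le1$ or $r=2N$.*

Suppose that $r\ge2$. Put $k=\max(r,2N)$ and $j_0=k-2N+1$, so that $1\le j_0<r$. By (14), $[R,L]$ has order at most $k$.

Let $P\in\mathcal P$ be the $N$th root of $L$ with leading component $A^{1/N}|\zeta|^2$. It is constructed recursively and commutes with $L$. By (9) and Lemma 2, the leading component of $R$ is that of $cP^{r/2}$, where $c\ne0$ and $D_ic=0$. This operator also commutes with $L$. We subtract it, and repeat for as long as the order exceeds $j_0$.

We arrive at an operator $R_1$ of order at most $j_0$ with $[R_1,L]=[R,L]$. Let $\rho$ be its component of degree $j_0$. In degree $k$, equation (14) gives
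$$\mathcal T\rho=D_t\big(cA^{r/(2N)}\big)\,|\zeta|^{r-2N+2}\qquad\text{if } r>2N,$$
$$\mathcal T\rho=-(A'S+\gamma A)\,|\zeta|^2\qquad\text{if } r<2N.$$
In the first case the coefficient is
$$\phi=(D_tc)A^{r/(2N)}+\tfrac{r}{2N}\,cA^{r/(2N)-1}A'K,$$
and $\ell\phi$ has order $2N$. In the second case $\ell\phi$ has order $r$. Both orders are at least two, contrary to Lemma 2. Hence $r=2N$.

*Step 2: removal of the top term.*

Let $S$ satisfy (6). If $r=2N$, write the leading component of $\ell S$ as $-\tau A|\zeta|^{2N}$, where $D_i\tau=0$ by Step 1. Otherwise put $\tau=0$.

Since $D_tK=LK$, the function $S_1=S+\tau K$ satisfies (13) with $\gamma=D_t\tau$. The order of $\ell S_1$ is less than $2N$, so by Step 1 it is at most one.

*Step 3: the remaining component is linear in $\zeta$.*

Let $\rho$ be the component of degree one of $\ell S_1$. In degree $2N$, equation (14) gives
$$\mathcal T\rho=-(A'S_1+\gamma A)|\zeta|^2. \tag{15}$$
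Here $\phi_1=-A'\rho$, so (10) becomes
$$\theta\cdot\partial_\zeta\rho(\zeta)=\rho(\theta)\qquad\text{when }\zeta\cdot\theta=0 .$$
On the unit circle of a generic plane, write $\rho=g(\varphi)$. The last identity says that $g'(\varphi)=g(\varphi+\pi/2)$. A homogeneous rational function of degree one is odd, so
$$g''(\varphi)=g(\varphi+\pi)=-g(\varphi).$$
Hence $\rho$ is linear on generic planes and its Hessian vanishes. So $\rho=-\xi\cdot\zeta$ with $\xi\in\mathcal A^n$.

Equation (15) now reads
$$2NA\,\zeta_i\zeta_jD_i\xi^j=\big(A'(S_1+\xi\cdot\nabla w)+\gamma A\big)|\zeta|^2 .$$
This gives (12) and (11).

*Step 4: the coefficients are parameters.*

Suppose that $\ell\xi\ne0$, and let $b(\theta)\neq0$ be its vector component of highest degree. By (12),
$$\theta_ib_j+\theta_jb_i=\tfrac2n(\theta\cdot b)\,\delta_{ij}.$$
Contraction with $\theta_i\theta_j$ gives $\theta\cdot b=0$. Contraction with $\theta_i$ then gives $b=0$, a contradiction.

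Finally, substitute (11) in (6). The result is $\sum_jc_j\Phi_j=0$, where the $c_j$ are total derivatives of $\tau$ and $\xi$, and the $\Phi_j$ are fixed local functions. Applying $\ell$ gives $\sum_jc_j\,\partial\Phi_j/\partial w_I=0$ for every $I$, and this can be repeated. By analyticity, the identity persists when the $c_j$ are frozen at a point and the $w_I$ vary freely. That is Lie's determining equation. ∎

The hypotheses cannot simply be dropped. Linear equations have higher symmetries, and so does $w_t=(w^{-2}w_x)_x$ in one dimension [11]. Without a spatial equation for $q$, one could impose $q_t=Lq$ and take $S=q$.

### 2.3 Classification for the noise-reduction equations

Equation (3) is a determined covering of
$$w_t=\Delta M, \tag{16}$$
with nonlocal variable $u$. Equation (16) has the form (4) with $N=2$.

By a determined covering of (3) we mean a determined covering of (16) that contains $u$. A symmetry of (3) is an element $Q\in\mathcal A$ that satisfies the linearisation of (3). Then $S=\Delta Q$ is a symmetry of (16).

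When $G$ is constant we normalise it to $1$. We may then always adjoin the potential $p$ defined by
$$\Delta p=u,\qquad p_t=F(w). \tag{17}$$

We classify up to nonzero rescalings of $t$ and $u$, and the shift $u\mapsto u+c|x|^2$. In the power cases we take $w>0$.

The phrase *up to parameters* means that the constants and arbitrary functions in a list may be parameters obeying the same linear equations. For local symmetries, and for those depending on $p$ and its derivatives, this proviso is empty. Indeed,
$$\ell g=\sum_Ig_{p_I}\,\zeta^I|\zeta|^{-4}$$
vanishes only when $g=g(t,x)$.

**Theorem 2.** *Every equation (3) admits*
$$\partial_t,\quad \partial_i,\quad x_i\partial_j-x_j\partial_i,\quad 4t\partial_t+x\cdot\nabla+2u\partial_u,\quad \Psi(x)\partial_u\ \ (\Delta\Psi=0). \tag{18}$$
*In any determined covering, its symmetries are, up to parameters, linear combinations of (18) and the generators in the applicable rows of Table 1. Every listed generator is a symmetry. The generators $Z_c$ with $c\neq0$ are not equivalent to local symmetries.*

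| Case | $A$ | $B/A$ | Additional generators |
|---|---|---|---|
| 1 | $w^\alpha$, $\alpha\ne0$ | $\beta/w$ | $Y=-\alpha t\partial_t+u\partial_u$ |
| 2 | $e^w$ | $\beta$ | $-t\partial_t+\frac{\lvert x\rvert^2}{2n}\partial_u$ |
| 3 | $w^{-8/(n+2)}$ | $-\frac{4}{(n+2)w}$ | $Y$ and $\xi\cdot\nabla-\frac{n-2}{2}\sigma u\,\partial_u$ |
| 4 | $w^{-8/(n+4)}$ | $-\frac{8}{(n+4)w}$ | $Y$ and $Z_c$, $c\in\mathbb R^n$ |

*Table 1. Extensions of (18). In Case 3, $\xi(x)$ is any conformal Killing field and $\sigma=\operatorname{div}\xi/n$.*

In Case 4 the function $G$ is constant, and
$$Z_c=\big(2(c\cdot x)x-|x|^2c\big)\cdot\nabla+\big(4\,c\cdot\nabla p-n(c\cdot x)u\big)\partial_u. \tag{19}$$

*Proof.* By Theorem 1, $S=\Delta Q$ corresponds to
$$\Gamma=\tau\partial_t+\xi\cdot\nabla+\kappa H\partial_w,\qquad H=A/A',\qquad \kappa=4\sigma-\tau_t,$$
and we may compute as if $\tau=\tau(t)$ and $\xi=\xi(t,x)$.

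Equation (12) implies $\Delta\xi=(2-n)\nabla\sigma$ and $\Delta\sigma=0$. The prolonged field therefore satisfies
$$\Gamma(\Delta g)=\Delta(\Gamma g)-2\sigma\Delta g+(n-2)\nabla\sigma\cdot\nabla g. \tag{20}$$
Put $\nu=H'+HB/A$. Then $(HF')'=\nu F'$ and $\nu+HG'/G=H'+1$. Applying (20) to $g=F(w)$, we find
$$\Gamma M=\mu M+E, \tag{21}$$
where
$$\mu=\kappa(H'+1)-2\sigma,\qquad E=\kappa A\nu'|\nabla w|^2+(8\nu+n-2)A\,\nabla\sigma\cdot\nabla w .$$
Also,
$$\Gamma w_t=\kappa_tH+(\kappa H'-\tau_t)w_t-\xi_t\cdot\nabla w .$$
Now apply (20) to $g=M$. The multiples of $\Delta M$ cancel, because $\mu-2\sigma=\kappa H'-\tau_t$. The determining equation of (16) becomes
$$\kappa_tH-\xi_t\cdot\nabla w=\big(2\nabla\mu+(n-2)\nabla\sigma\big)\cdot\nabla M+M\Delta\mu+\Delta E. \tag{22}$$

The terms of (22) that are quadratic in second derivatives are
$$\kappa A\big(H''(\Delta w)^2+2\nu'w_{ij}w_{ij}\big).$$
The two quadratic forms are independent for $n\ge2$. Hence $\kappa H''=\kappa\nu'=0$.

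If $\kappa=0$, then $\nabla\sigma=0$ and (22) gives $\xi_t=0$. So $\xi$ is a homothetic field and $\tau_t=4\sigma$ is constant. These are the fields induced by (18).

If $\kappa\ne0$, then $H'$ and $\nu$ are constants. For $H'\neq0$ we have Case 1, with $H'=1/\alpha$ and $\nu=(1+\beta)/\alpha$. For $H'=0$ we have Case 2. Put
$$c_1=8H'+n+2,\qquad c_2=8\nu+n-2,\qquad \Pi=\int A\,dw .$$
Then (22) reduces to
$$\kappa_tH-\xi_t\cdot\nabla w=\nabla\sigma\cdot\nabla\big[(c_1+c_2)A\Delta w+(c_1B+c_2A')|\nabla w|^2\big]+2c_2\,\sigma_{ij}D_iD_j\Pi .$$
Separate the terms according to the total number of differentiations of $w$. Those with none and with one give $\kappa_t=0$ and $\xi_t=0$, so $\tau_t$ is constant. Those with two give $c_2\sigma_{ij}=0$. Those with three give either $\nabla\sigma=0$ or
$$c_1+c_2=0,\qquad c_1(B-A')=0 .$$

If $\nabla\sigma=0$, we obtain only the one additional generator of Case 1 or Case 2. Otherwise there are two possibilities.

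* If $c_1=c_2=0$, then $H'=-(n+2)/8$ and $\nu=-(n-2)/8$. This is Case 3, and $\xi$ is unrestricted.
* If $B=A'$, then $G'=0$ and $\nu=H'+1$. Hence $H'=-(n+4)/8$, $c_2=2$ and $\sigma_{ij}=0$. This is Case 4. Modulo homothetic fields, $\xi=2(c\cdot x)x-|x|^2c$ and $\sigma=2c\cdot x$.

It remains to lift these fields to $u$. This is immediate for (18) and for Cases 1 and 2. For the conformal fields, with $\tau=0$, take
$$\Gamma u=-\tfrac{n-2}2\sigma u\quad\text{(Case 3)},\qquad \Gamma u=-\tfrac n2\sigma u+2\nabla\sigma\cdot\nabla p\quad\text{(Case 4)}.$$
Formula (20) with $g=u$ gives $\Gamma w=-\frac{n+2}2\sigma w$ and $\Gamma w=-\frac{n+4}2\sigma w$ respectively. In each case this equals $\kappa H$. Furthermore,
$$\Gamma u_t=-\tfrac{n-2}2\sigma M\quad\text{(Case 3)},\qquad \Gamma u_t=-\tfrac n2\sigma M+2\nabla\sigma\cdot\nabla F\quad\text{(Case 4)},$$
and these equal $\Gamma M$ by (21). So all the listed generators are symmetries.

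If two symmetries have the same $S$, their difference $\Psi$ satisfies $\Delta\Psi=0$. The linearisation of (3) then gives $D_t\Psi=0$. Thus $\Psi$ is a parameter of the type in (18), and the list is complete.

Finally, $\ell Q\circ\Delta$ is a differential operator when $Q$ is local. The term $4c\cdot\nabla p$ contributes $4(c\cdot\zeta)/|\zeta|^2$ to it, and all other terms contribute polynomials in $\zeta$. Hence a local symmetry has $c=0$. ∎

Equations (2a), (2b) and (2c) belong to Case 1 only, with
$$(\alpha,\beta)=(\tfrac12,-3),\qquad(\tfrac12,-\tfrac32),\qquad(-\tfrac32,-\tfrac32).$$
So the algebra found in [3] exhausts the symmetries of (2a) and (2b), at every order and in every determined covering. For (2c), the generator $t\partial_t-2u\partial_u$ is replaced by $3t\partial_t+2u\partial_u$.

Among the models (1), Case 4 singles out
$$f=w^{2n/(n+4)}\quad(n\ne4),\qquad f=w\ln w\quad(n=4).$$
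In the plane, Case 3 is $u_t=w^{-1}\Delta\ln w$. Up to the direction of time this is the Calabi flow, or Robinson–Trautman equation [12], whose conformal invariance is well known.

## 3. Conservation laws

We use the following standard facts [13]. If $T$ is a local conserved density of (3), then its variational derivative $\Lambda=\delta T/\delta u$ has a self-adjoint Fréchet derivative. It also satisfies the adjoint of the linearised equation,
$$D_t\Lambda+\Delta\big[F'\Delta(G\Lambda)+G'\Lambda\,\Delta F\big]=0. \tag{23}$$
Locally, $T$ is trivial exactly when $\Lambda=0$.

**Theorem 3.** *Equation (3) has a nontrivial local conservation law if and only if $1/G$ is an affine function of $w$. Up to equivalence, the conserved densities of all orders are spanned as follows.*

1. *For $G=1$, by $\Psi(x)u$ with $\Delta\Psi=0$. There is one further density, $u^2$, exactly when $F=C/w+\mathrm{const}$.*
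2. *For $G=1/w$, by $|\nabla u|^2$.*

*Proof.* The listed densities are conserved. For $G=1$,
$$D_t(\Psi u)=\nabla\cdot(\Psi\nabla F-F\nabla\Psi).$$
If in addition $F=C/w$, then
$$D_t\big(\tfrac12u^2-Ct\big)=\nabla\cdot(u\nabla F-F\nabla u).$$
For $G=1/w$,
$$D_t\big(\tfrac12|\nabla u|^2\big)=\nabla\cdot(u_t\nabla u-\nabla F).$$

Conversely, let $\Lambda\ne0$. Let $\lambda(\zeta)$ be the leading symbol of its Fréchet derivative with respect to $u$. In the Fréchet derivative of (23), the variation of $\Lambda$ contributes the leading symbol $2A|\zeta|^4\lambda$. The variation of the coefficients contributes an operator of order at most six, with component $2\Lambda G'F'|\zeta|^6$.

Hence $\Lambda$ has order at most two, and its second-order symbol is $-\Lambda(G'/G)|\zeta|^2$. Thus
$$\Lambda=h(t,x,u,\nabla u)/G(w).$$
Self-adjointness requires $\Lambda_{u_i}=D_i\Lambda_w$. The third derivatives in this equation give $\Lambda_{ww}=0$. So $1/G$ is affine, and we may take $G=1/w$ or $G=1$.

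If $G=1/w$, the condition is
$$wh_{u_i}=h_{x_i}+h_uu_i+h_{u_j}u_{ij}.$$
The mixed derivatives $u_{ij}$ give $h_{u_j}=0$ for every $j$, and then $h=h(t)$. Since $w$ itself satisfies (23), $h$ is constant.

If $G=1$, the condition gives $\Lambda=h(t,x,u)$. The coefficient of $\Delta^2u$ in (23) is
$$2h_uF'+F''\big(h_uw+h_{uu}|\nabla u|^2+2h_{ux_i}u_i+h_{x_ix_i}\big)=0 .$$
Since $F''\not\equiv0$, we get $h=c(t)u+k(t,x)$ and
$$2cF'+F''(cw+\Delta k)=0 .$$
If $c=0$, then $\Delta k=0$, and (23) gives $k_t=0$.

If $c\ne0$, then $w+2F'/F''=-\Delta k/c$, so both sides are constant. A shift of $w$ makes this constant zero. Then $F=C/w+\mathrm{const}$ and $\Delta k=0$. Equation (23) reduces to $c_tu+k_t=0$, so $c_t=k_t=0$. ∎

In particular, (2a) and (2b) have no nontrivial local conservation laws. Those of (2c) are exactly the harmonic moments $\Psi u$. This settles the question left in [3].

## 4. Application of the symmetries

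### 4.1 Reduction with $\partial_t$

The static equation is $\Delta F(w)=0$. Its general solution is therefore given by
$$\Delta u=F^{-1}(h),\qquad \Delta h=0 .$$
For (2b) and (2c) this reads $\Delta u=h^{-2}$.

The three static families of [3] arise when $h$ is an affine function of $y-\alpha x$, an affine function of $\ln r$, or a multiple of $r\cos(\theta-\theta_1)$. Their second-order equations are reductions of Laplace's equation. This explains why they are maximally symmetric.

### 4.2 Reduction with $\partial_t+\Psi\partial_u$

For $G=1$, the invariant solutions $u=U(x)+t\Psi(x)$ satisfy $\Delta F(\Delta U)=\Psi$. They are therefore
$$u=U(x)+t\,\Delta b(x),\qquad \Delta U=F^{-1}(b),\qquad \Delta^2b=0 .$$
So every model (1) has nonstatic solutions that depend on an arbitrary biharmonic function with values in the range of $F$.

### 4.3 Travelling-wave solution

In (2c) put $u=U(z)$, where $z=x_1-ct$ and $c\ne0$. Let $v=(U'')^{-1/2}$. Then $2cU'=v''$, and so
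$$v'''=2c\,v^{-2}.$$
This equation is known to be solvable in Airy functions [14, 15].

Put $dz=v\,ds$ and $v=Z^{-2}$. Then
$$v'=-2Z_s/Z,\qquad v'''=-2Z^4(Z_{ss}/Z)_s .$$
After a translation of $s$ we obtain $Z_{ss}+csZ=0$. The general travelling wave is
$$x_1-ct=\frac{\tilde Z(s)}{Z(s)},\qquad u=u_0-\frac{Z_s(s)}{c\,Z(s)},$$
where $Z$ and $\tilde Z$ solve this Airy equation and $Z\tilde Z_s-Z_s\tilde Z=1$.

### 4.4 Application of the nonlocal symmetry

Let $n=2$, $f=w^{2/3}$ and $z=x+iy$. The equation is $u_t=-\frac23\Delta w^{-1/3}$. By Case 4, every Möbius map $\phi$ acts on the solutions of (16) by
$$w(t,z)\mapsto|\phi'(z)|^3\,w(t,\phi(z)).$$

The equation has the radial solution $u=k(t)/|z|$, where $k=\big(\tfrac89(t_0-t)\big)^{3/4}$. The map $\phi=(z-1)/(z+1)$ turns it into the nonradial solution
$$u=\Big(\tfrac89(t_0-t)\Big)^{3/4}\frac{2|z|^2}{|z^2-1|}.$$
To check this, put $V=\frac12|z^2-1|$. Then $u=k\Delta V$ and $\Delta^2V=V^{-3}$, while $k_t=-\frac23k^{-1/3}$.

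## 5. Conclusions

We have extended the point-symmetry analysis of one planar noise-reduction equation to a classification for the whole class (3). It holds in every dimension $n\ge2$, at every order and in every determined covering.

The nonlinear You–Kaveh models have only point symmetries, with one exception in each dimension, where a hidden conformal group acts through the potential $p$. For the square-root model we have also described all local conservation laws, all static solutions and all plane travelling waves.

The results assume analytic data and a nonconstant leading coefficient $A$. They concern symmetries through their action on $u$, and do not describe transformations that move only the nonlocal variables. Coverings that are not of the form (5), and nonlocal conservation laws, are not classified here.
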